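\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\Net}{\mathcal{N}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Synth}{\mathrm{Synthesis}}
\newcommand{\Church}{\mathrm{Church}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\val}{\mathrm{val}}

\title{Synthesis in Dynamic Networks beyond Regular Adversaries}
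\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed synthesis asks for an algorithm that satisfies a given specification on a given network. In a dynamic network, the communication graph changes from round to round, and a message adversary is the set of graph sequences that may occur.

For synchronous full-information protocols, the decidable cases are known for two processes and $\omega$-regular adversaries. This leaves out larger systems, as well as assumptions such as a bounded loss rate or a bounded but unknown delay.

We treat any number of processes and \emph{every} message adversary, in the model of B\'erard et al., where the current graph is known to all processes. Call an adversary uniformly connected if, for some $k$, the union of any $k$ consecutive graphs joins every two nodes by a directed path in at least one direction.

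We prove that LTL synthesis is decidable if and only if the adversary is uniformly connected and Church's single-process problem is decidable under the same adversary. A special case confirms a conjecture of B\'erard et al. We also obtain complete classifications for branching-time specifications and for links drawn from a Markov chain.
\end{abstract}

\section{Introduction}

Church \cite{Church} asked whether a device that reacts to an infinite stream of inputs can be derived from a logical description of its behavior. For a single process, B\"uchi and Landweber \cite{BL69} gave a positive answer. Rabinovich \cite{Rab07} later allowed the specification to refer to a fixed infinite word, and showed that the problem is solvable exactly when this word has a decidable monadic theory.

With several processes, the answer depends on the network. Pnueli and Rosner \cite{PR90} proved that synthesis from linear-time temporal logic (LTL) is undecidable for two isolated processes and decidable for pipelines. Further static architectures were solved by Kupferman and Vardi \cite{KV01}, and Finkbeiner and Schewe \cite{FS05} identified information forks as the only obstruction. On the side of games, Berwanger, Mathew, and van den Bogaard \cite{BMB18} solved the case of an information hierarchy that changes during a play, with a bounded observation per round. Berwanger, Doyen, and Soullard \cite{BDS} allow entire views to be transmitted, but have only one active player.

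B\'erard, Bollig, Bouyer, F\"ugger, and Sznajder \cite{BBBFS20} introduced the model studied here. Two synchronous processes send each other their causal histories over a link that an adversary chooses in each round, and acknowledgments tell both which link was chosen. They showed that synthesis over a set of links is decidable precisely when the empty link is excluded. Their journal version \cite{BBBFS22} covers $\omega$-regular adversaries, for which the criterion is a bound on the number of consecutive empty links. Recently, Bollig et al.\ \cite{BBFGNS26} classified the $\omega$-regular two-process adversaries that deliver at least one message per round when there are no acknowledgments.

These classifications are limited in two respects.

\medskip\noindent\emph{Regular adversaries.}
Many assumptions about networks are not $\omega$-regular. Examples are a bound on the long-run frequency of losses, or a delay bound that exists but is not known, as in partial synchrony \cite{DLS88}. The existing procedures absorb the adversary into the automaton for the specification, so they do not apply. The problem of determining all sets of link sequences with decidable synthesis was raised in \cite{BBBFS20}.

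\medskip\noindent\emph{Two processes.}
In a larger network, information is relayed along paths that change while it travels. It is conjectured in \cite{BBBFS20} that synthesis over a set of graphs is decidable exactly when each graph joins any two nodes by a directed path.

\medskip
We remove both restrictions in the model with acknowledgments. For any number of processes and any set of graph sequences, synthesis is decidable if and only if the set is uniformly connected and the single-process problem under the same set is decidable (Theorem~\ref{thm:main}). The set need not be definable in any formalism.

The positive part comes from a translation that does not look at the adversary (Theorem~\ref{thm:transfer}). Given the connectivity bound, it turns a distributed specification into an $\omega$-regular specification for one controller that reads only the links. The two specifications can then be met on the same sets of link sequences.

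We reuse several ideas. Processes are eliminated one at a time, as in \cite{PR90,KV01}. They are replaced by their current ranks in the hierarchy, as in \cite{BMB18,BBBFS20}. The hierarchy is recovered with a delay, and histories are replaced by representatives, as in \cite{BBFGNS26}. There, following Berwanger, Mathew, and Ramanujam, representatives are chosen by a progress measure for a parity condition that includes the adversary. An arbitrary adversary yields no such parity condition. We instead choose the representative with the \emph{worst past}, and show that this single choice is correct for all link sequences at once.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:problem} states the main theorem and proves its negative part. Section~\ref{sec:games} treats games in which the players are linearly ordered by their information. Section~\ref{sec:reduction} reduces uniformly connected networks to these games. Section~\ref{sec:cons} derives the conjecture, treats non-regular adversaries, branching time, and random links, and shows that acknowledgments are needed. Section~\ref{sec:concl} concludes.

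\section{The Synthesis Problem}\label{sec:problem}

Let $P=\{1,\dots,n\}$ be the set of processes, with $n\ge2$. A \emph{communication graph} is a reflexive directed graph on $P$, where an edge $(q,p)$ means that the message of $q$ reaches $p$. A \emph{network model} is a finite nonempty set $\Net$ of \emph{links}, each link $a$ having a communication graph $G(a)$. Usually a link is just a graph, but we allow different links to have the same graph. An \emph{adversary} is any set $A\subseteq\Net^\omega$. For $n=2$ we write $\varnothing,\leftarrow,\rightarrow,\leftrightarrow$ for the four graphs, where $\leftarrow$ delivers only the message to process~1.

\subsection{Causal Pasts and Views}

Process $p$ has finite nonempty alphabets $X_p$ of inputs and $Y_p$ of outputs. Put $X=\prod_pX_p$ and $Y=\prod_pY_p$. In round $r=0,1,\dots$, each process reads an input, sends all it knows, receives messages, and produces an output. For a link sequence $\gamma=a_0a_1\ldots$, the \emph{causal past} of $p$ in round $r$ is given by
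\[
K_p^{-1}=\emptyset,\qquad
K_p^r=\bigcup_{(q,p)\in G(a_r)}\bigl(K_q^{r-1}\cup\{(q,r)\}\bigr).
\]
On inputs $x=x^0x^1\ldots\in X^\omega$, the \emph{view} of $p$ in round $r$ consists of $a_0\ldots a_r$ and the values $x_q^t$ for $(q,t)\in K_p^r$. For $n=2$, these are the views of \cite{BBBFS20}. Messages travel one hop per round. Relaying within a round is the special case of transitive graphs.

\subsection{Specifications and Automata}

An \emph{execution} is a word over $\Net\times X\times Y$ of length $\omega$. Specifications are LTL formulas whose atoms test the current link, an input, or an output. Our positive results use only an automaton for the formula, so they hold for all $\omega$-regular specifications.

A deterministic parity automaton (DPA) is a tuple $(S,\iota,\delta,\Omega)$ of states, initial state, transition function, and priorities $\Omega:S\to\mathbb N$. An infinite sequence of priorities is \emph{accepting} if the largest value that occurs infinitely often is even, and \emph{rejecting} otherwise.

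\begin{fact}[\cite{VW94,Safra,Piterman}]\label{fact:aut}
An LTL formula can be translated into a DPA of doubly exponential size. A nondeterministic parity automaton with $N$ states can be translated into a DPA, for its language or for the complement, with $2^{\mathrm{poly}(N)}$ states and $\mathrm{poly}(N)$ priorities.
\end{fact}

\subsection{Synthesis under an Adversary}

A \emph{distributed algorithm} $f=(f_p)_{p\in P}$ maps each view of $p$ to an output in $Y_p$. Together with $\gamma$ and $x$, it determines an execution $f(\gamma,x)$. We put
\[
\Win(f,\varphi)=\{\gamma\in\Net^\omega\mid f(\gamma,x)\models\varphi\text{ for all }x\in X^\omega\}.
\]
A \emph{controller} over a finite nonempty alphabet $C$ is a map $g:\Net^+\to C$. For $W\subseteq(\Net\times C)^\omega$, let $\Win(g,W)$ be the set of sequences $a_0a_1\ldots$ such that $(a_0,g(a_0))(a_1,g(a_0a_1))\ldots\in W$.

\begin{definition}
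Fix an adversary $A$.
\begin{description}
\item[$\Synth(A)$:] Given the alphabets $X_p,Y_p$ and an LTL formula $\varphi$, is there a distributed algorithm $f$ with $A\subseteq\Win(f,\varphi)$? If so, $\varphi$ is \emph{realizable} under $A$.
\item[$\Church(A)$:] Given $C$ and a DPA for $W\subseteq(\Net\times C)^\omega$, is there a controller $g$ with $A\subseteq\Win(g,W)$?
\end{description}
\end{definition}

Thus $\Church(A)$ is the classical problem for one fully informed process under the assumption~$A$. The graphs play no role in it.

\begin{definition}
A \emph{window} of a link sequence is a finite factor. It is \emph{connected} if, in the union of its graphs, every two nodes are joined by a directed path in at least one direction. Let $U_k\subseteq\Net^\omega$ be the set of sequences all of whose windows of length $k$ are connected. An adversary $A$ is \emph{uniformly connected} if $A\subseteq U_k$ for some $k\ge1$.
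\end{definition}

\begin{example}\label{ex:adv}
Over $\{\leftarrow,\rightarrow,\leftrightarrow\}$, every adversary is contained in $U_1$. Each of the following conditions defines one that is not $\omega$-regular.
\begin{enumerate}
\item No prefix has more one-way links than two-way links.
\item The waiting time for the next $\leftrightarrow$ is bounded, by a constant that depends on the sequence.
\item The lower asymptotic frequency of $\leftrightarrow$ is at least $9/10$.
\end{enumerate}
Synthesis will turn out to be decidable for all three. Connectivity alone is not enough, however. Let $e_0,e_1,\dots$ be a computable enumeration of an undecidable set, and let $A$ consist of the single sequence ${\leftrightarrow}{\leftarrow}^{e_0}{\leftrightarrow}{\leftarrow}^{e_1}\ldots$. The formula ``${\leftrightarrow}{\leftarrow}^{e}{\leftrightarrow}$ occurs'' is realizable exactly if $e$ belongs to that set.
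\end{example}

\begin{theorem}\label{thm:main}
For every number of processes and every adversary $A$, the problem $\Synth(A)$ is decidable if and only if $A$ is uniformly connected and $\Church(A)$ is decidable. More precisely:
\begin{enumerate}
\item[(a)] If $A$ is not uniformly connected, then $\Synth(A)$ is undecidable, even for any fixed alphabets with at least two letters each.
\item[(b)] If $A$ is uniformly connected, then $\Synth(A)$ and $\Church(A)$ are many-one equivalent.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BBBFS20}, the alphabets are fixed and have at least two letters each. Part~(a) and the reduction to $\Church(A)$ apply to that formulation as well. Only the converse reduction uses that the alphabets belong to the instance.
\end{remark}

We first show that the two conditions are necessary.

\begin{lemma}\label{lem:church}
For every $A$, the problem $\Church(A)$ many-one reduces to $\Synth(A)$.
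\end{lemma}

\begin{proof}
Let $S$ be the state set of the DPA for $W$. Take $Y_1=C\times S$, and let all other alphabets be $\{0,1\}$. The formula says that the states output by process~1 form an accepting run on the links and the letters from $C$. A controller yields an algorithm, since process~1 sees the links. An algorithm yields a controller by fixing all inputs to $0$.
\end{proof}

The next lemma is a finite-horizon form of the argument of Pnueli and Rosner \cite{PR90}; see \cite{Schewe} for an earlier safety version. It implies Theorem~\ref{thm:main}(a), in view of the following fact.

\begin{fact}[Berger \cite{Berger}]\label{fact:berger}
It is undecidable whether a finite set of Wang tiles admits a tiling of the plane.
\end{fact}

\begin{lemma}\label{lem:undec}
Suppose that $A$ is not uniformly connected and that each alphabet contains $0$ and $1$. There is $\Net_0\subseteq\Net$ such that the sequences in $A$ have windows over $\Net_0$ of unbounded length, and such that, from a tile set $\Theta$, one can compute a formula $\varphi_\Theta$ with the following properties.
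\begin{enumerate}
\item[(i)] If $\Theta$ tiles the plane, then $\Win(f,\varphi_\Theta)=\Net^\omega$ for some $f$.
\item[(ii)] Otherwise, there is $t_0$ such that no set $\Win(f,\varphi_\Theta)$ contains a sequence with $t_0$ consecutive links from $\Net_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k$, choose a window of length $k$ in a sequence of $A$, and nodes $p,q$ that its union graph does not join in either direction. Let $V$ and $V'$ be the sets reachable from $p$ and from $q$ in that graph. Then $p\in V\setminus V'$ and $q\in V'\setminus V$. Fix a tuple $(p,q,V,V')$ that occurs for infinitely many $k$. Let $\Net_0$ consist of the links with no edge leaving $V$ and no edge leaving $V'$. A \emph{stretch} is a maximal interval of rounds with links in $\Net_0$. An input that $p$ receives in a stretch does not reach $q$ during that stretch, and vice versa.

Encode the tiles by binary words of a common length $\ell\ge1$. For $0\le i<j$, the \emph{query} $(i,j)$ is the word $0^i10^{j-i-1}1$. If the inputs of a process in a stretch begin with a query, its next $\ell$ outputs are its \emph{answer}. The formula $\varphi_\Theta$ requires the following of every stretch. Suppose that $p$ gets the query $(i,j)$, that $q$ gets the query $(i,j)$, $(i+1,j)$, or $(i,j+1)$, and that the stretch lasts until both answers are complete. Then the answers encode tiles that are, respectively, equal, horizontally compatible, or vertically compatible.

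A stretch violates this requirement iff it begins with one of finitely many patterns $\alpha^*w\alpha^*w'$. Here $\alpha$ says that the link is in $\Net_0$ and the inputs of $p$ and $q$ are $0$, and $w,w'$ are finite sequences of conditions on single rounds. The disjunction $\theta$ of these patterns is expressible in LTL, and we take
$\varphi_\Theta=\neg\theta\wedge\mathsf G(\mathit{link}\notin\Net_0\Rightarrow\mathsf X\neg\theta)$.

For (i), both processes answer the query $(i,j)$ with the tile at position $(i,j)$ of a fixed tiling. They know where stretches begin because they see the links.

For (ii), by compactness, some $m\times m$ square cannot be tiled. Suppose that $\gamma\in\Win(f,\varphi_\Theta)$ has a stretch of length at least $t_0=2m+\ell$. Set all inputs to $0$, except for one query to each of $p$ and $q$ at the start of this stretch. For queries with $0\le i<m\le j<2m$, the answer of each process is completed within the stretch, so it depends only on its own query. These answers tile the square, a contradiction.
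\end{proof}

The remaining reduction follows from a statement in which no adversary appears.

\begin{theorem}\label{thm:transfer}
From $\Net$, $k$, the alphabets, and $\varphi$, one can compute an alphabet $C$ and a DPA for a language $W\subseteq(\Net\times C)^\omega$ such that:
\begin{enumerate}
\item[(a)] for every distributed algorithm $f$, some controller $g$ satisfies $\Win(f,\varphi)\cap U_k\subseteq\Win(g,W)$;
\item[(b)] for every controller $g$, some distributed algorithm $f$ satisfies $\Win(g,W)\cap U_k\subseteq\Win(f,\varphi)$.
\end{enumerate}
\end{theorem}

Indeed, if $A\subseteq U_k$, then $\varphi$ is realizable under $A$ iff $W$ is a positive instance of $\Church(A)$. With Lemma~\ref{lem:church}, this gives Theorem~\ref{thm:main}(b). We prove Theorem~\ref{thm:transfer} in the next two sections.

\section{Games over a Chain of Players}\label{sec:games}

\subsection{Chain Games}

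We consider cooperating players, called \emph{levels} $0,\dots,m$, where higher levels know more. In each round, a public letter lets every level take over the previous knowledge of a level at least as high.

\begin{definition}\label{def:game}
A \emph{chain game} of height $m\ge0$ consists of
\begin{itemize}
\item finite nonempty sets $\Gamma$ of public letters, $Z_1,\dots,Z_m$ of inputs, and $C_0,\dots,C_m$ of actions;
\item for each $b\in\Gamma$, a nondecreasing map $\pi_b$ on $\{0,\dots,m\}$ with $\pi_b(0)=0$ and $\pi_b(i)\ge i$ for all $i$;
\item an $\omega$-regular set $L\subseteq(\Gamma\times Z\times C)^\omega$ of winning plays, where $Z=\prod_iZ_i$ and $C=\prod_iC_i$.
\end{itemize}
\end{definition}

A \emph{history} is a finite word over $\Gamma\times Z$. On histories of equal length, define equivalences $\sim_i$ by $\varepsilon\sim_i\varepsilon$ and
\[
u(b,z)\sim_i\tilde u(\tilde b,\tilde z)
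\quad\text{iff}\quad
b=\tilde b,\quad z_j=\tilde z_j\text{ for all }j\le i,\quad\text{and}\quad u\sim_{\pi_b(i)}\tilde u .
\]
Note that $\sim_m$ is equality, while $\sim_0$ compares only the public letters. A \emph{profile} $\sigma$ consists of maps $\sigma_i:(\Gamma\times Z)^+\to C_i$ that are constant on $\sim_i$-classes. Given $\beta\in\Gamma^\omega$ and an input sequence, it produces a \emph{play}: the actions in round $t$ are the values of $\sigma$ on the history up to and including round $t$. Let $\Win(\sigma)$ be the set of $\beta$ for which every input sequence gives a play in $L$.

Two chain games over $\Gamma$ are \emph{equivalent} if, for every profile $\sigma$ of either game, the other game has a profile $\sigma'$ with $\Win(\sigma)\subseteq\Win(\sigma')$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:elim}
From a chain game of height $m\ge1$, one can compute an equivalent chain game of height $m-1$.
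\end{lemma}

\subsection{Comparing Pasts}

We will let the top level forget its history and continue from a representative that leads to the same automaton state. The representative may change in every round. The next lemma tells us how to choose it so that these changes create no new losing behavior. For priorities $0$ and $1$, the order is the lexicographic one known from the determinization of B\"uchi automata \cite{MS95,FKVW}.

An infinite word is a \emph{limit point} of a sequence $(u_t)$ of finite words if each of its prefixes is a prefix of infinitely many $u_t$.

\begin{lemma}\label{lem:order}
For every $e\ge0$, there are total preorders $\preceq$ on the sets $\{0,\dots,e\}^t$, $t\ge0$, with the following property. Let $\rho_0\rho_1\ldots\in\{0,\dots,e\}^\omega$ be rejecting, and let $u_t\in\{0,\dots,e\}^t$ satisfy $u_t\rho_t\preceq u_{t+1}$ for all large $t$. Then $(u_t)$ has a rejecting limit point.
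\end{lemma}

\begin{proof}
We use induction on $e$. For $e=0$, no word is rejecting. For $e>0$, write $u=\head(u)\tail(u)$, where $\tail(u)$ is the longest suffix without $e$. Define the \emph{key} of $u$ as follows.
\begin{itemize}
\item If $e$ is even, it is the integer $-|\head(u)|$.
\item If $e$ is odd, it is the binary word of length $|u|$ that marks the occurrences of $e$ by $1$. Such words are ordered lexicographically, with $0<1$.
\end{itemize}
Compare words of the same length by their keys first. If the keys are equal, the tails have the same length, and we compare them by the preorder for $e-1$.

We show that either the conclusion holds at once, or there is $j$ such that, for all large $t$,
\begin{equation}\label{eq:stable}
\rho_t\ne e,\qquad|\head(u_t)|=j,\qquad u_t\rho_t\text{ and }u_{t+1}\text{ have the same key.}
\end{equation}

Let $e$ be even. Since $\rho$ is rejecting, $\rho_t\ne e$ for large $t$. Then $|\head(u_{t+1})|\le|\head(u_t\rho_t)|=|\head(u_t)|$. So the lengths of the heads become constant, which gives \eqref{eq:stable}.

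Let $e$ be odd, and let $\kappa_t$ be the key of $u_t$. Suppose that the hypothesis holds from $t_0$ on. For each $i$, the prefix of length $i$ of $\kappa_t$ is nondecreasing for $t\ge\max(i,t_0)$. Hence the $\kappa_t$ converge to an infinite word $\kappa$, and for $t\ge t_0$ the word $\kappa_t$ is at most the prefix of length $t$ of $\kappa$. If $\kappa$ has infinitely many $1$s, then every limit point of $(u_t)$ contains $e$ infinitely often and is rejecting; one exists by K\"onig's lemma. Otherwise $\kappa=v0^\omega$, where $v$ is empty or ends with $1$. For large $t$, the word $\kappa_t$ begins with $v$ and is at most $v0^{t-|v|}$, so it equals $v0^{t-|v|}$. The key of $u_t\rho_t$ is at most $\kappa_{t+1}=\kappa_t0$, so $\rho_t\ne e$. This gives \eqref{eq:stable} with $j=|v|$.

Under \eqref{eq:stable}, we have $\tail(u_t)\rho_t\preceq\tail(u_{t+1})$ for all large $t$. Apply the induction hypothesis to the tails and to $\rho_j\rho_{j+1}\ldots$, with its finitely many letters $e$ replaced by $0$. It gives a subsequence of tails that converges to a rejecting word $w$. Infinitely many of the corresponding heads equal the same word $v'$ of length $j$. Then $v'w$ is a rejecting limit point of $(u_t)$.
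\end{proof}

\subsection{Removing the Top Level}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Let $\Gm$ be the given game, and let $\mathcal D=(S,\iota,\delta,\Omega)$ be a DPA for $L$.

\paragraph{The Game $\Gm'$.}
We keep $\Gamma$ and put $\pi'_b(i)=\min(\pi_b(i),m-1)$. The actions stay the same, except that level $m-1$ also chooses a \emph{table} $\tau:S\times Z_m\to C_m$ on behalf of level $m$. The inputs are $Z'_i=Z_i\times S$ for $1\le i<m$.

Call $b$ \emph{revealing} if $\pi_b(i)=m$ for some $i<m$, and let $j(b)\ge1$ be the least such $i$. In a round with a revealing letter $b$, the $S$-component of the input of level $j(b)$ is the \emph{announced state}. It stands in for the history that is revealed in $\Gm$. All other $S$-components are ignored.

Consider a play of $\Gm'$ with public letters $b_t$, inputs $z^t_1,\dots,z^t_{m-1}$ (without their $S$-components), actions $c^t_0,\dots,c^t_{m-1}$, and tables $\tau_t$. A \emph{thread} of this play consists of states $s_t$ and inputs $z_m^t\in Z_m$, for $t\ge0$, such that
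\begin{itemize}
\item $s_0=\iota$ and $s_{t+1}=\delta(s_t,(b_t,z^t,c^t))$, where $c^t_m=\tau_t(s_t,z^t_m)$;
\item $s_t$ is the state announced in round $t$ whenever $b_t$ is revealing.
\end{itemize}
The play is winning if the priority sequence of each of its threads is accepting. A nondeterministic parity automaton with state set $S$ recognizes the losing plays. By Fact~\ref{fact:aut}, we can compute a DPA for the winning ones. We write $\sim'_i$ for the equivalences of $\Gm'$.

\paragraph{From $\Gm'$ to $\Gm$.}
Let $\sigma'$ be a profile of $\Gm'$. By induction on a history $h$ of $\Gm$, we define a history $\tr(h)$ of $\Gm'$, the actions $\sigma(h)$, and a state $\st(h)$. Put $\tr(\varepsilon)=\varepsilon$ and $\st(\varepsilon)=\iota$. For $h=u(b,z)$, extend $\tr(u)$ by $b$ and $z_1,\dots,z_{m-1}$ to obtain $\tr(h)$. All new $S$-components are $\iota$, except that $\st(u)$ is announced if $b$ is revealing. On $\tr(h)$, the profile $\sigma'$ supplies $c_0,\dots,c_{m-1}$ and a table $\tau$. Put $c_m=\tau(\st(u),z_m)$, $\sigma(h)=c$, and $\st(h)=\delta(\st(u),(b,z,c))$.

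For $i<m$, we check by induction that $h\sim_i\tilde h$ implies $\tr(h)\sim'_i\tr(\tilde h)$. Write $h=u(b,z)$ and $\tilde h=\tilde u(b,\tilde z)$. If $\pi_b(i)=m$, then $u=\tilde u$, so the translated prefixes and the announced states agree. If $\pi_b(i)<m$, the induction hypothesis applies to $u\sim_{\pi_b(i)}\tilde u$, and no level up to $i$ receives an announcement, because $\pi_b$ is nondecreasing.

Thus $\sigma$ is a profile. The run of $\mathcal D$ on a play of $\sigma$ over $\beta$ is a thread of a play of $\sigma'$ over $\beta$. Hence $\Win(\sigma')\subseteq\Win(\sigma)$.

\paragraph{From $\Gm$ to $\Gm'$.}
Let $\sigma$ be a profile of $\Gm$. For a history $h$, run $\mathcal D$ on the finite play that $\sigma$ produces on $h$. Let $\st(h)$ be the last state, and let $\col(h)$ be the word of priorities of the $|h|$ states entered.

To each history $h'$ of $\Gm'$, we assign a finite, possibly empty set $\Cand(h')$ of histories of $\Gm$ with the same public letters. If some candidate $h$ has $\st(h)=s$, we fix one such candidate with $\preceq$-largest $\col(h)$ and call it the \emph{representative} $R(h',s)$. Put $\Cand(\varepsilon)=\{\varepsilon\}$. Suppose that $h'$ extends $u'$ by a round with public letter $b$ and inputs $z_1,\dots,z_{m-1}$, apart from the $S$-components. Then $\Cand(h')$ consists of all histories
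\begin{equation}\label{eq:cand}
R(u',s)\,\bigl(b,(z_1,\dots,z_{m-1},z_m)\bigr)
\end{equation}
such that $z_m\in Z_m$, $R(u',s)$ is defined, and $s$ is the announced state if $b$ is revealing.

\begin{claim}\label{cl:cand}
Let $i<m$ and $h'\sim'_i\tilde h'$. Then $h\sim_i\tilde h$ for all $h\in\Cand(h')$ and $\tilde h\in\Cand(\tilde h')$.
\end{claim}

We use induction on the length. Write $h=R(u',s)(b,z)$ and $\tilde h=R(\tilde u',\tilde s)(b,\tilde z)$. The inputs $z$ and $\tilde z$ agree up to level $i$. If $\pi_b(i)<m$, then $u'\sim'_{\pi_b(i)}\tilde u'$, and the induction hypothesis gives $R(u',s)\sim_{\pi_b(i)}R(\tilde u',\tilde s)$. If $\pi_b(i)=m$, then $u'\sim'_{m-1}\tilde u'$, that is, $u'=\tilde u'$. Moreover $j(b)\le i$, so the announced states agree and $s=\tilde s$. The two representatives are then equal. This proves the claim.

We now define $\sigma'$. On a $\sim'_i$-class, level $i<m$ plays $\sigma_i(h)$, where $h$ is any candidate of any member of the class. By Claim~\ref{cl:cand}, the choice of $h$ does not matter. If there is no candidate, it plays a fixed action. The table at $h'$ maps $(s,z_m)$ to the value of $\sigma_m$ on the history \eqref{eq:cand} if $R(u',s)$ is defined, and to a fixed action otherwise. This is allowed because $\sim'_{m-1}$ is equality.

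Let $\beta\in\Win(\sigma)$. Consider a play of $\sigma'$ over $\beta$, with histories $h'_t$ of length $t$, and a thread $(s_t,z^t_m)_{t\ge0}$ of it. We show by induction that $h_t=R(h'_t,s_t)$ is defined and that
\begin{equation}\label{eq:worse}
\col(h_t)\,\Omega(s_{t+1})\preceq\col(h_{t+1}).
\end{equation}
We have $h_0=\varepsilon$. If $h_t$ is defined, then $h=h_t(b_t,z^t)$ belongs to $\Cand(h'_{t+1})$, because the thread respects announcements. By the definition of $\sigma'$, we have $\sigma(h)=c^t$. Hence $\st(h)=s_{t+1}$ and $\col(h)=\col(h_t)\Omega(s_{t+1})$. So $h_{t+1}$ is defined, and its maximality gives \eqref{eq:worse}.

Suppose that the thread is rejecting. By \eqref{eq:worse} and Lemma~\ref{lem:order}, the words $\col(h_t)$ have a rejecting limit point $w$. The histories $h$ over prefixes of $\beta$ for which $\col(h)$ is a prefix of $w$ then form an infinite, finitely branching tree. An infinite branch gives a play of $\sigma$ over $\beta$ with priority sequence $w$. This contradicts $\beta\in\Win(\sigma)$. Hence $\Win(\sigma)\subseteq\Win(\sigma')$.
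\end{proof}

\section{Reduction from Dynamic Networks to Chain Games}\label{sec:reduction}

Fix $k$ and put $d=2nk$. The views along a sequence in $U_k$ need not be comparable. They become so when we disregard the last $d$ rounds. Define the \emph{old past} of $p$ by
\[
O_p^r=\{(q,t)\in K_p^r\mid t\le r-d\}.
\]

\begin{lemma}\label{lem:chain}
For $\gamma\in U_k$ and every $r$, the sets $O_1^r,\dots,O_n^r$ are linearly ordered by inclusion.
\end{lemma}

\begin{proof}
Suppose that $\xi\in O_p^r\setminus O_q^r$ and $\xi'\in O_q^r\setminus O_p^r$. For $r-d\le t\le r$, let $V_t$ and $V'_t$ be the sets of processes whose causal past in round $t$ contains $\xi$ and $\xi'$, respectively. Then $V_{t+1}$ is the set of successors of $V_t$ in $G(a_{t+1})$, and likewise for $V'$. So both sets are nondecreasing, and an inclusion between them would persist. As $V_r$ and $V'_r$ are incomparable, so are $V_t$ and $V'_t$ for every $t$.

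The sum $|V_t|+|V'_t|$ increases fewer than $2n$ times. Split the rounds $r-d+1,\dots,r$ into $2n$ windows of length $k$. In one of them, neither set grows, so no edge leaves either set. The union graph of this window has no path, in either direction, between a node of $V_t\setminus V'_t$ and a node of $V'_t\setminus V_t$. This contradicts $\gamma\in U_k$.
\end{proof}

\paragraph{Ranks.}
Let $\gamma\in U_k$. List the processes as $\lambda_r(1),\dots,\lambda_r(n)$ in increasing order of $O_p^r$, breaking ties by their names. Write $O^r_{(i)}=O^r_{\lambda_r(i)}$ and $O^r_{(0)}=\emptyset$. With $N_p^r=\{q\mid(q,r-d)\in K_p^r\}$, we have
\begin{equation}\label{eq:old}
O_p^r=\Bigl(\bigcup_{(q,p)\in G(a_r)}O_q^{r-1}\Bigr)\cup\bigl(N_p^r\times\{r-d\}\bigr).
\end{equation}
By Lemma~\ref{lem:chain}, the first union equals $O^{r-1}_{p^*}$ for a predecessor $p^*$ of $p$ with the largest old past.

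Put $\pi_r(0)=0$. For $i\ge1$, let $\pi_r(i)$ be the number of processes $q$ with $O_q^{r-1}\subseteq O^r_{(i)}$. This map is nondecreasing. It satisfies $\pi_r(i)\ge i$, because $O_q^{r-1}\subseteq O_q^r\subseteq O^r_{(i)}$ for $q=\lambda_r(1),\dots,\lambda_r(i)$. For $r\ge d$, let $\mu_r(q)$ be the least $i$ with $(q,r-d)\in O^r_{(i)}$. It exists since $q$ knows its own inputs. For $r<d$, all old pasts are empty, and we put $\mu_r(q)=1$. For $r\ge d$ and $0\le i\le n$, equation \eqref{eq:old} becomes
\begin{equation}\label{eq:rank}
O^r_{(i)}=O^{r-1}_{(\pi_r(i))}\cup\{(q,r-d)\mid\mu_r(q)\le i\}.
\end{equation}
The recent part of the causal past is described by the \emph{mask}
$M_p^r=\{(q,j)\mid 0\le j<d,\ (q,r-j)\in K_p^r\}$.

Let $b_r=(a_r,\lambda_r,\pi_r,\mu_r,(M_p^r)_{p\in P})$ and $\hat\gamma=b_0b_1\ldots$. Let $\Gamma$ be the finite set of all tuples of this type whose third component satisfies the conditions of Definition~\ref{def:game}.

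A finite letter-to-letter transducer computes $\hat\gamma$ from $\gamma\in U_k$. It stores the masks and the inclusion preorder of the old pasts. The stored masks and $a_r$ determine the new masks and the sets $N_p^r$. The stored preorder and $a_r$ determine a choice of $p^*$ for each $p$. Finally, \eqref{eq:old} gives
\[
O_p^r\subseteq O_q^r\iff O^{r-1}_{p^*}\subseteq O^{r-1}_{q^*}\text{ and }N_p^r\subseteq N_q^r,
\qquad
O_q^{r-1}\subseteq O_p^r\iff O_q^{r-1}\subseteq O_{p^*}^{r-1}.
\]
These determine the new preorder and $b_r$. We complete the transducer arbitrarily on other sequences, always keeping $a_r$ as the first component of $b_r$.

\begin{lemma}\label{lem:reduction}
One can compute a chain game of height $n$ over $\Gamma$ such that:
\begin{enumerate}
\item[(a)] for every algorithm $f$, some profile $\sigma$ has $\hat\gamma\in\Win(\sigma)$ for all $\gamma\in\Win(f,\varphi)\cap U_k$;
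\item[(b)] for every profile $\sigma$, some algorithm $f$ has $\gamma\in\Win(f,\varphi)$ for all $\gamma\in U_k$ with $\hat\gamma\in\Win(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Level $i$ will act for the process of current rank $i$, and it will receive inputs $d$ rounds late. The map $\pi_b$ is the third component of $b$. Let $Z_i=X$ for all $i$, and let $C_0$ be a singleton. For $i\ge1$, an action in $C_i$ is a \emph{rule}: it maps a process $p$ and a partial assignment of inputs to $P\times\{0,\dots,d-1\}$ to an output in $Y_p$.

A play $(b_r,z^r,c^r)_{r\ge0}$ \emph{describes} the following execution.
\begin{itemize}
\item The link of round $r$ is the first component of $b_r$.
\item The input $x_q^{r-d}$ is the $q$-component of $z^r_{\mu_r(q)}$. Values with a negative index are not part of the execution.
\item For $p=\lambda_r(i)$, the output $y_p^r$ is the value of the rule $c_i^r$ on $p$ and on the assignment $(q,j)\mapsto x_q^{r-j}$ with domain $M_p^r$.
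\end{itemize}
A play is winning if it describes a model of $\varphi$. Round $r$ of the execution is a fixed function of rounds $r,\dots,r+d$ of the play. So a DPA for $\varphi$, extended by a buffer of $d$ letters, recognizes the winning plays.

Let $\gamma\in U_k$. For $x\in X^\omega$, define game inputs $\enc(x)$ over $\hat\gamma$ as follows. The $q$-component of $z_i^r$ is $x_q^{r-d}$ if $r\ge d$ and $\mu_r(q)=i$, and is a fixed default letter otherwise. These inputs describe $x$. The recursion \eqref{eq:rank} matches the recursion that defines $\sim_i$, so induction on $r$ gives two facts.
\begin{enumerate}
\item[(I)] Two $\sim_i$-equivalent histories over $b_0\ldots b_r$ describe the same inputs on $O^r_{(i)}$.
\item[(II)] If $x$ and $\tilde x$ agree on $O^r_{(i)}$, then the histories over $b_0\ldots b_r$ given by $\enc(x)$ and $\enc(\tilde x)$ are $\sim_i$-equivalent.
\end{enumerate}

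For (a), consider a history over a prefix $b_0\ldots b_r$ of some $\hat\gamma$ with $\gamma\in U_k$, and let $p=\lambda_r(i)$. The links, the described inputs on $O^r_{(i)}$, and an assignment with domain $M_p^r$ together form a view of $p$. Level $i$ plays the rule that applies $f_p$ to this view. All other entries of the rule, and the actions on all other histories, are fixed defaults. By (I), this is a profile. Each of its plays over $\hat\gamma$ describes an execution of the form $f(\gamma,x)$.

For (b), process $p=\lambda_r(i)$ extends the inputs in its view to a sequence $\tilde x$ by default letters. It evaluates $\sigma_i$ on the history over $b_0\ldots b_r$ given by $\enc(\tilde x)$, and applies the resulting rule to its recent inputs. If the links so far are not a prefix of a sequence in $U_k$, it outputs a default. By (II), for $\gamma\in U_k$, the execution $f(\gamma,x)$ is the one described by the play of $\sigma$ on $\hat\gamma$ and $\enc(x)$.
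\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Apply Lemma~\ref{lem:elim} $n$ times to the game of Lemma~\ref{lem:reduction}. We obtain an equivalent game of height $0$. Its winning condition is a language $L_0\subseteq(\Gamma\times C)^\omega$, and its profiles are all maps $\sigma:\Gamma^+\to C$. Let $W$ be the set of pairs $(\gamma,c)$ with $(\hat\gamma,c)\in L_0$. A product with the transducer gives a DPA for $W$.

A profile yields a controller by first running the transducer. A controller yields a profile by reading only the first components of the public letters. In both cases, $\gamma\in\Win(g,W)$ iff $\hat\gamma\in\Win(\sigma)$. Both assertions now follow from Lemma~\ref{lem:reduction} and the equivalence of the games.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\paragraph{Complexity.}
Fix $\Net$ and $k$. The game of Lemma~\ref{lem:reduction} has doubly exponential size, and each use of Lemma~\ref{lem:elim} adds one exponential. So the DPA for $W$ has $(n+2)$-fold exponential size.

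For a fixed $\omega$-regular $A\subseteq U_k$, we can stop at height $1$, where $C_0$ is still a singleton. The product with the transducer and with a DPA for $A$ is then a game of perfect information, whose objective is a disjunction of two parity conditions. This is a Rabin game of $(n+1)$-fold exponential size with $n$-fold exponentially many pairs. It can be solved in $(n+1)$-fold exponential time \cite{EJ99}. For two processes, this is one exponential below the bound of \cite{BBBFS20}.

\section{Consequences}\label{sec:cons}

\subsection{Classes of Adversaries}

An instance of $\Church(A)$ is a game in which one player picks links and the other picks letters of $C$. The first player wins if the links form a sequence in $A$ and the play is outside $W$.

\begin{fact}\label{fact:games}
Two-player games with alternating moves from finite alphabets are determined, and the winner is computable, if the objective of the first player is of one of the following types:
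\begin{enumerate}
\item $\omega$-regular \cite{BL69};
\item recognized by a deterministic parity pushdown automaton \cite{Wal01};
\item definable in weak monadic second-order logic with the unbounding quantifier \cite{Boj14};
\item the intersection of an $\omega$-regular language with a condition $\liminf_t\frac1t\sum_{r<t}w_r\ge0$, where $w_r$ is an integer weight attached to the $r$-th letter \cite{CHJ05,CD12}.
\end{enumerate}
\end{fact}

Each class is effectively closed under adding a component to the alphabet and under intersection with $\omega$-regular languages. So $\Church(A)$ is decidable for its members, and Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:classes}
If $A$ is of one of the four types in Fact~\ref{fact:games}, then $\Synth(A)$ is decidable if and only if $A$ is uniformly connected. This also holds for any fixed alphabets with at least two letters each.
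\end{corollary}

The three numbered adversaries of Example~\ref{ex:adv} have types 2, 3, and 4. Type 1 with $n=2$ is the criterion of \cite{BBBFS22}. We also obtain the conjecture of \cite{BBBFS20}.

\begin{corollary}
The problem $\Synth(\Net^\omega)$ is decidable if and only if, in each graph of $\Net$, every two nodes are joined by a directed path in at least one direction. This also holds for any fixed alphabets with at least two letters each.
\end{corollary}

\begin{proof}
If the condition holds, then $\Net^\omega=U_1$. If a link $a$ violates it, then $a^\omega$ lies in no $U_k$.
\end{proof}

\subsection{Branching-Time Specifications}

For $A\ne\emptyset$, let $T_A$ be the tree of finite prefixes of sequences in $A$, with one successor relation per link. The \emph{execution tree} of an algorithm has as nodes the finite words over $\Net\times X$ whose links form a word in $T_A$. It has one successor relation per letter, and each nonempty node is labeled with the outputs of its last round. \emph{Branching synthesis} asks whether the execution tree of some algorithm satisfies a given sentence of monadic second-order logic (MSO). This includes CTL$^*$ and the $\mu$-calculus. Here the second condition of Theorem~\ref{thm:main} takes the form known from \cite{Rab07}.

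\begin{theorem}
Branching synthesis under $A$ is decidable if and only if $A$ is uniformly connected and $T_A$ has a decidable MSO theory. This also holds for any fixed alphabets with at least two letters each.
\end{theorem}

\begin{proof}
That all branches satisfy $\varphi_\Theta$ is an MSO property, so uniform connectivity is necessary by Lemma~\ref{lem:undec}. The nodes with all inputs equal to $0$ form a definable copy of $T_A$ in every execution tree. So the MSO theory of $T_A$ reduces to branching synthesis.

Conversely, let $A\subseteq U_k$. Translate the sentence into a nondeterministic parity tree automaton \cite{Rabin,Thomas}. A transition specifies a state, a node label, the set $E\subseteq\Net$ of links available at the node, and a state for each direction in $E\times X$. We try each of the finitely many transitions that can be applied at the root.

Add a process $n+1$ that hears everyone, is heard by nobody else, has one input letter, and outputs transitions. Replace the links by pairs $(a,E)$, whose graph is $G(a)$ extended by this process. Let $A^+$ consist of the sequences $(a_r,E_r)_{r\ge0}$ such that $a_0a_1\ldots$ is a branch of $T_A$ and $E_r=\{a\mid a_0\ldots a_ra\in T_A\}$. All windows of length $k$ in $A^+$ are connected.

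An LTL formula can require that each transition matches the current outputs and $E_r$, that its state is the one prescribed by the preceding transition, and that the parity condition holds. Process $n+1$ knows the whole history, and the sets $E_r$ give no information beyond the links. So this formula is realizable under $A^+$ iff some execution tree has an accepting run with the chosen root transition.

By Theorem~\ref{thm:transfer}, this is equivalent to an instance $W$ of $\Church(A^+)$. It asks for a labeling of $T_A$ by $C$ such that every branch, together with its sets $E_r$, belongs to $W$. This is an MSO property of $T_A$.
\end{proof}

\subsection{Random Links}

Let the links be generated by a fixed Markov chain with state set $\Net$, rational probabilities, and all states reachable. Its \emph{support} is the set of sequences all of whose prefixes have positive probability. Define
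\[
\val(\varphi)=\sup_f\ \Pr\bigl(\Win(f,\varphi)\bigr).
\]
The inputs remain adversarial. The sets $\Win(f,\varphi)$ are coanalytic, and hence measurable.

\begin{theorem}
\begin{enumerate}
\item[(a)] If the support is uniformly connected, then $\val(\varphi)$ is a computable rational number and is attained. Otherwise, it is undecidable whether $\val(\varphi)=1$.
\item[(b)] The value can be approximated effectively to any given precision if and only if, for each bottom strongly connected component of the chain, its infinite paths form a uniformly connected adversary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\val_k(\varphi)=\sup_f\Pr(\Win(f,\varphi)\cap U_k)$. By Theorem~\ref{thm:transfer}, this equals $\sup_g\Pr(\Win(g,W)\cap U_k)$. Since $U_k$ is $\omega$-regular, the latter is the value of a finite Markov decision process with a parity objective. Such a value is rational, computable, and attained by a pure strategy \cite{CJH04}. By Theorem~\ref{thm:transfer}(b), $\val_k(\varphi)$ is attained too.

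If the support is contained in $U_k$, then $\val=\val_k$. If it is not uniformly connected, apply Lemma~\ref{lem:undec} to it. For every $t_0$, a window of $t_0$ links from $\Net_0$ occurs with positive probability. So $\val(\varphi_\Theta)=1$ iff $\Theta$ tiles the plane. This proves (a).

For (b), suppose that all infinite paths in bottom components lie in $U_{k_0}$. A path that enters such a component by round $t$ lies in $U_{t+k_0}$. So the computable numbers $\Pr(U_k)$ tend to $1$, and we can use the bounds $\val_k\le\val\le\val_k+1-\Pr(U_k)$.

If some bottom component fails the condition, apply Lemma~\ref{lem:undec} to its infinite paths. The component is reached with a probability $\eta>0$, and almost every sequence that reaches it contains all its finite paths. Hence $\val(\varphi_\Theta)=1$ if $\Theta$ tiles the plane, and $\val(\varphi_\Theta)\le1-\eta$ otherwise. By Fact~\ref{fact:berger}, the value cannot be approximated within $\eta/3$.
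\end{proof}

\subsection{The Role of Acknowledgments}

Without acknowledgments, decidability does not carry over from $\omega$-regular adversaries to those with a decidable Church problem. Let $B$ consist of the sequences over $\{\leftarrow,\varnothing\}$ with at most three empty links. Let $A\subseteq B$ require exactly three, at equally spaced rounds. A deterministic pushdown automaton recognizes $A$, so $\Church(A)$ and $\Synth(A)$ are decidable. Now withdraw the acknowledgments. Process~2 never receives a message and thus sees only its own inputs. The view of process~1 is unchanged.

\begin{proposition}
Without acknowledgments, synthesis is decidable under every $\omega$-regular subset of $B$, but undecidable under $A$.
\end{proposition}

\begin{proof}
Under $B$, process~1 knows in round $r$ everything up to round $r-3$. Its output is therefore obtained by applying a table, chosen in round $r-3$ with full information, to what it sees of the last three rounds. Let it output these tables, make the links part of its input, and try each of its finitely many behaviors for rounds $0,1,2$. What remains is an $\omega$-regular specification under $\{\leftarrow^\omega\}$. This is decidable by Theorem~\ref{thm:transfer} and Fact~\ref{fact:games}.

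For $A$, we reduce from the existence of a doubly periodic tiling, which is undecidable \cite{GK72}. The formula does not mention inputs, so we may assume that process~2 outputs one fixed word. We require this word to be $\#w_0\#w_1\#\ldots$, where the $w_j$ are nonempty rows of tiles, marked alternately as written from left to right and from right to left. Each row must be horizontally compatible when closed into a cycle.

We add one more requirement. If the second empty link falls on $\#$, and no $\#$ lies strictly between the first two, then the symbols at the first and third empty links are both $\#$ or are vertically compatible tiles. All of this is expressible in LTL. The first and third positions are mirror images with respect to the second. So the last requirement holds for all sequences in $A$ iff consecutive rows have equal length and match vertically. Thus the formula is realizable iff a one-way infinite cylinder of some finite width can be tiled. Such a tiling repeats a row, so it exists iff a doubly periodic tiling exists.
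\end{proof}

\section{Conclusion}\label{sec:concl}

When the communication graphs are known to all processes, one combinatorial condition governs distributed synthesis, for any number of processes and any adversary. Under uniform connectivity, the problem is equivalent to synthesis for a single process. Without it, the problem is undecidable. Any new decidability result for single-process synthesis under an assumption therefore carries over to uniformly connected networks.

Some questions remain. For LTL over fixed alphabets, we have not shown that decidability of $\Church(A)$ is necessary. If designated processes have no inputs or no outputs, Theorem~\ref{thm:transfer} still applies, but further adversaries become decidable, and we do not have a criterion for them.

\end{document}
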